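\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title[A short proof of the bpf theorem for 3-folds]
{A short proof of the base point free theorem for klt threefolds in characteristic $p>5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\MO}{\mathcal{O}}
\newcommand{\MF}{\mathcal{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coeff}{coeff}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of Bernasconi's base point free theorem. On a projective klt threefold $(X,\Delta)$ over a perfect field of characteristic $p>5$, all large multiples of a nef Cartier divisor $L\not\equiv 0$ are free, provided that $nL-(K_X+\Delta)$ is nef and big for some $n>0$. The underlying descent theorem is proved by lifting one section of a Weil divisor from one log del Pezzo surface, with no distinction of cases.
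\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $L$ be a nef Cartier divisor on a projective klt pair $(X,\Delta)$, with $L-(K_X+\Delta)$ nef and big. In characteristic zero, Kawamata--Viehweg vanishing implies that \emph{every} large multiple of $L$ is free (\cite[Theorem 3.3]{KM98}). For threefolds in characteristic $p>5$, Keel's work \cite{Kee99} and the Minimal Model Program (MMP) of \cite{HX15} led to the weaker conclusion that \emph{some} multiple is free (\cite{Xu15,Bir16,BW17}). The stronger conclusion fails in characteristics two and three (\cite{Tan20}).

Bernasconi proved the stronger conclusion for $L\not\equiv0$ in large characteristic (\cite[Theorem 1.1]{Ber21}), and the bound was later made explicit in \cite[Corollary 1.5]{ABL22}. The purpose of this note is to give a simpler proof of this result.

\begin{thm}[Theorem \ref{t-bpf}]\label{t-intro-bpf}
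Let $(X,\Delta)$ be a projective klt threefold pair over a perfect field of characteristic $p>5$, and let $L$ be a nef Cartier divisor on $X$. Assume that
\begin{enumerate}
\item $\nu(L)\geq1$, that is, $L\not\equiv0$;
\item $nL-(K_X+\Delta)$ is nef and big for some $n>0$.
\end{enumerate}
Then $|mL|$ is base point free for every sufficiently large integer $m$.
\end{thm}

Since $L$ is known to be semi-ample, the problem is to show that $L$ itself descends along the associated contraction. Thus, as in \cite[Theorem 1.3]{Ber21}, everything rests on the following statement.

\begin{thm}[Theorem \ref{t-descent}]\label{t-intro-descent}
Let $(X,\Delta)$ be a klt threefold pair over a perfect field of characteristic $p>5$. Let $\pi\colon X\to Z$ be a contraction such that $\dim Z\geq1$ and $-(K_X+\Delta)$ is $\pi$-nef and $\pi$-big. Then every Cartier divisor $L\equiv_\pi0$ is linearly equivalent to the pull-back of a Cartier divisor on $Z$.
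\end{thm}

\begin{remark}
We assume the MMP and the semi-ampleness theorem for threefolds, adjunction for plt threefolds, and rationality and vanishing for log del Pezzo surfaces. These results are stated in Theorems \ref{t-mmp}--\ref{t-adj}, and they also underlie \cite{Ber21}. Quoting the surface vanishing theorem from \cite[Theorem 1.2]{CTW17} instead of \cite{ABL22} gives the theorems with their original bound $p>p_0$.
\end{remark}

\subsection{Sketch of the proof}
Fix a closed point $z\in Z$. There is a birational model $Y\to Z$ of $X$ whose reduced fibre over $z$ is a log del Pezzo surface $S$. Following \cite{Ber21}, we want to trivialise $L$ by lifting a section from $S$.

In \cite{Ber21} the lifting is carried out for Cartier divisors, so $L$ must first be shown to remain Cartier on $Y$. This is itself a descent problem, and it is solved by two inductions along the steps of an MMP. Birational morphisms, conic bundles and del Pezzo fibrations are then treated in turn. The argument uses a vanishing theorem for contractions with one-dimensional fibres adapted from \cite{DH16}, the base point free theorem and the MMP for excellent surfaces, and the results of \cite{BT22} on del Pezzo surfaces over imperfect fields.

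We avoid all of these steps, because \emph{there is no need to know that $L$ is Cartier on $Y$}. Over a neighbourhood of $z$ we have $rL=\divi(u)$ for some $r>0$ and some rational function $u$. The surface $S$ is the transform of a smooth rational surface $T$ lying on a resolution of $X$. As $\operatorname{Pic}(T)$ has no torsion, we can multiply $u$ by an $r$-th power so that $u|_T$ is a non-zero constant. This condition depends only on the valuation defined by $T$, so it also holds along $S$. Hence the Weil divisor $D=\frac1r\divi_Y(u)$ satisfies $D|_S=0$. We lift $1\in H^0(S,\MO_S)$ to a section $f$ of $\MO_Y(D)$. Then $uf^r$ is a unit of $\MO_{Z,z}$, and so $L=-\divi(f)$ near the fibre. The dimension of $Z$ plays no role.

The three auxiliary statements in this argument are known, and we include a proof of each. The model $Y$ (Proposition \ref{p-model}) is due to Gongyo, Nakamura and Tanaka \cite[Proposition 2.15]{GNT19}, and is obtained by the usual construction of a plt blow-up. The restriction sequence (Proposition \ref{p-restriction}) is due to Hacon and Witaszek \cite[Proposition 3.1]{HW19}; see also \cite[Lemma 5]{BK23}. We derive it directly from a Frobenius splitting, in place of their arguments with depth and log resolutions. The vanishing (Proposition \ref{p-vanishing}) uses the filtration by order along $S$ from \cite{HW19}, combined with the theorem on formal functions as in Bernasconi and Koll\'ar \cite[Proposition 7]{BK23}.

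\section{Preliminaries}

\subsection{Notation}
\begin{enumerate}
\item Throughout, $k$ is a perfect field of characteristic $p>5$. Varieties are integral and quasi-projective over $k$, and $K(X)$ denotes the function field of $X$.
\item A \emph{contraction} is a projective morphism $\pi\colon X\to Z$ of normal varieties with $\pi_*\MO_X=\MO_Z$. Its fibres are connected. A \emph{birational contraction} is a birational map whose inverse contracts no divisor.
\item A \emph{pair} $(X,\Delta)$ consists of a normal variety and an effective $\Q$-divisor such that $K_X+\Delta$ is $\Q$-Cartier. Our terminology for singularities is that of \cite{KM98,Kol13}. Resolutions are projective. Log resolutions of threefolds exist by \cite{CP08}.
\item Let $S\subset Y$ be a normal prime divisor and $D$ a $\Q$-Cartier $\Q$-divisor with $S\not\subset\Supp D$. Then $D|_S$ denotes the $\Q$-divisor $\frac1r(rD)|_S$, where $rD$ is Cartier. It is an actual $\Q$-divisor and not only a class. We write $\{D|_S\}=D|_S-\lfloor D|_S\rfloor$.
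\end{enumerate}

\subsection{The MMP, log del Pezzo surfaces and adjunction}
We state the results that are used without proof.

\begin{thm}\label{t-mmp}
Let $(X,\Delta)$ be a threefold pair and $\pi\colon X\to Z$ a contraction.
\begin{enumerate}
\item \textup{(\cite[Theorem 1.1]{HNT20})} Suppose that $(X,\Delta)$ is $\Q$-factorial and log canonical, and that $K_X+\Delta$ is $\pi$-pseudo-effective. Then a finite sequence of $(K_X+\Delta)$-flips and divisorial contractions over $Z$ leads to a $\Q$-factorial model on which the transform of $K_X+\Delta$ is nef over $Z$.
\item \textup{(\cite[Theorem 2.9]{GNT19})} Suppose that $(X,\Delta)$ is klt. If $L$ is a $\pi$-nef Cartier divisor and $L-(K_X+\Delta)$ is $\pi$-nef and $\pi$-big, then some positive multiple of $L$ is $\pi$-free.
\end{enumerate}
\end{thm}

\begin{thm}\label{t-dp}
Assume $k=\overline k$. Let $(S,B_S)$ be a projective klt surface pair with $-(K_S+B_S)$ ample.
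\begin{enumerate}
\item \textup{(\cite[Fact 3.4 and Theorem 3.5]{Tan15})} The surface $S$ is $\Q$-factorial and birational to $\mathbb P^2$.
\item \textup{(\cite[Theorem 1.1]{ABL22})} Let $G$ be a Weil divisor on $S$. If $G-(K_S+\Theta)$ is ample for some klt pair $(S,\Theta)$, then $H^1(S,\MO_S(G))=0$.
\end{enumerate}
\end{thm}

\begin{thm}\label{t-adj}
Assume $k=\overline k$. Let $(Y,S+B)$ be a $\Q$-factorial plt threefold pair, where $S$ is prime, $B\geq0$ and $\lfloor B\rfloor=0$. Then $S$ is normal, and the following hold.
\begin{enumerate}
\item Put $B_S=\Diff_S(0)+B|_S$. Then $(S,B_S)$ is klt, and
\[K_S+B_S\sim_\Q(K_Y+S+B)|_S.\]
\item For each prime divisor $C$ on $S$ there is an integer $m\geq1$ such that $\coeff_C\Diff_S(0)=1-\frac1m$, and $mD$ is Cartier at the generic point of $C$ for every Weil divisor $D$ on $Y$.
\item The pair $(Y,S)$ is purely $F$-regular along $S$. That is, let $y\in S$ be a closed point, $U=\Spec\MO_{Y,y}$, and $G\geq0$ a Weil divisor on $U$ with $S\not\subset\Supp G$. Then for some $e>0$ the Frobenius map
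\[\MO_U\to F^e_*\MO_U\bigl((p^e-1)S+G\bigr)\]
splits as a map of $\MO_U$-modules.
\end{enumerate}
\end{thm}

On the normalisation of $S$, parts (1) and (2) are the standard properties of the different (\cite[3.35 and Section 4.1]{Kol13}; see also the proof of \cite[Lemma 3.3]{HW19}). They show that this normalisation, with the boundary $\Diff(0)$, is a klt surface pair with standard coefficients. Such a pair is strongly $F$-regular for $p>5$ by \cite[Theorem 3.1]{HX15}. The normality of $S$ and part (3) then follow from \cite[Theorem A]{Das15}.

\subsection{Pl-contractions}
We now replace a given fibre by a log del Pezzo surface. The resulting morphism is a weak pl-contraction in the sense of \cite{Ber21}.

\begin{proposition}[cf. {\cite[Proposition 2.15]{GNT19}}]\label{p-model}
Assume $k=\overline k$. Let $(X,\Delta)$ be a klt threefold pair and $\pi\colon X\to Z$ a contraction onto an affine variety of positive dimension, with $-(K_X+\Delta)$ $\pi$-nef and $\pi$-big. Let $z\in Z$ be a closed point. Then there are a resolution $\psi\colon W\to X$, a contraction $g\colon Y\to Z$ and a birational contraction $W\dashrightarrow Y$ over $Z$ such that
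\begin{enumerate}
\item $S:=g^{-1}(z)_{\mathrm{red}}$ is a prime divisor, and its strict transform $T\subset W$ is smooth;
\item $Y$ is $\Q$-factorial, and $-S$ is $g$-nef;
\item for some $B\geq0$ with $\lfloor B\rfloor=0$, the pair $(Y,S+B)$ is plt and $-(K_Y+S+B)$ is ample.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\m$ be the ideal of $z$. Since $Z$ is affine, ampleness over $Z$ is the same as ampleness.

\emph{Step 1: choice of $T$.}
Take a resolution $W_0\to X$ and write the pull-back of $K_X+\Delta$ as $K_{W_0}+\Delta_0$. By Kodaira's lemma there is $\Theta_0\geq\Delta_0$ such that $(W_0,\Theta_0)$ is sub-klt and $-(K_{W_0}+\Theta_0)$ is ample. Let $\mu\colon W\to W_0$ be a log resolution of $\Theta_0$ and $\m\MO_{W_0}$, and write $\m\MO_W=\MO_W(-F)$. As $W_0$ is smooth, there is an effective $\mu$-exceptional divisor whose negative is $\mu$-ample. Add a small multiple of it to $\mu^*(K_{W_0}+\Theta_0)$, and call the result $K_W+\Theta$. Then $-(K_W+\Theta)$ is ample, the coefficients of $\Theta$ are less than one, the negative part of $\Theta$ is exceptional over $X$, and $\Supp\Theta\cup\Supp F$ has simple normal crossings.

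We have $F\neq0$, and $-F$ is globally generated. Let $t>0$ be the largest number for which $\Theta+tF$ has coefficients at most one. Then $-(K_W+\Theta+tF)$ is ample, and some component $T$ of $F$ has coefficient one. Lower the other coefficients equal to one slightly, preserving ampleness. Write the resulting divisor as $T+\Gamma-N$, where $T,\Gamma,N$ are effective and no two have a common component. Thus $\lfloor\Gamma\rfloor=0$, and $N$ is exceptional over $X$. By Bertini's theorem there is an ample $\Q$-divisor $H\geq0$ such that $(W,T+\Gamma+H)$ is plt, $\lfloor\Gamma+H\rfloor=0$, and
\[K_W+T+\Gamma+H\sim_\Q N.\]

\emph{Step 2: construction of $Y$.}
Run a $(K_W+T+\Gamma+H)$-MMP $W\dashrightarrow W'$ over $Z$, and denote push-forwards to $W'$ by a prime. Every divisor it contracts is a component of $N$, so $T$ survives, and the pair stays plt. On a common resolution $\alpha\colon V\to W$, $\beta\colon V\to W'$ we have $0\leq\beta^*N'\leq\alpha^*N$. Hence $\beta^*N'$ is effective, exceptional over $X$ and nef over $X$. By the negativity lemma $N'=0$, so
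\begin{equation}\label{e-cy}
K_{W'}+T'+\Gamma'+H'\sim_\Q0.
\end{equation}

The divisor on $W'$ of a non-zero element of $\m$ is effective and contains $T'$. Therefore $K_{W'}+\Gamma'+H'\sim_\Q-T'$ is $\Q$-linearly equivalent to an effective $\Q$-divisor not containing $T'$. It follows that a $(K_{W'}+\Gamma'+H')$-MMP over $Z$ does not contract $T'$, and ends with a $\Q$-factorial model $g\colon Y\to Z$ on which the transform $S$ of $T'$ is anti-nef over $Z$. We denote other push-forwards to $Y$ by a subscript. By \eqref{e-cy}, the pair $(Y,S+\Gamma_Y+H_Y)$ has the same discrepancies as $(W',T'+\Gamma'+H')$, so it is plt.

The morphism $g$ is a contraction because $Y$ is birational to $X$ over $Z$. Its connected fibre $g^{-1}(z)$ contains $S$. If the fibre had another component, it would contain a curve meeting $S$ and not contained in $S$. This is impossible, as $-S$ is $g$-nef. We have proved (1) and (2).

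\emph{Step 3: choice of $B$.}
Let $A$ be an ample divisor on $Y$, with strict transform $A_W$ on $W$. For a small rational $\delta>0$ the divisor $H-\delta A_W$ is ample, hence $\Q$-linearly equivalent to some $E\geq0$ not containing $T$. Then $H_Y\sim_\Q\delta A+E_Y$. Put
\[B=\Gamma_Y+(1-\eta)H_Y+\eta E_Y.\]
For a small rational $\eta>0$ the pair $(Y,S+B)$ is plt, $\lfloor B\rfloor=0$, and $-(K_Y+S+B)\sim_\Q\eta\delta A$.
\end{proof}

\section{Weil divisors on pl-contractions}

In this section $k$ is algebraically closed. We prove the two facts needed to lift sections of Weil divisors from $S$ to $Y$.

\subsection{Restriction}

\begin{proposition}[cf. {\cite[Proposition 3.1]{HW19}}]\label{p-restriction}
Let $(Y,S)$ be a $\Q$-factorial plt threefold pair with $S$ prime. Let $D$ be a Weil divisor on $Y$ with $S\not\subset\Supp D$. Then $\{D|_S\}\leq\Diff_S(0)$, and restriction of rational functions gives an exact sequence
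\[0\to\MO_Y(D-S)\to\MO_Y(D)\to\MO_S(\lfloor D|_S\rfloor)\to0.\]
\end{proposition}

\begin{proof}
With $C$ and $m$ as in Theorem \ref{t-adj}(2), the coefficient of $C$ in $\{D|_S\}$ lies in $\frac1m\mathbb Z\cap[0,1)$. This gives the inequality.

For exactness, we work on the spectrum of $R=\MO_{Y,y}$, where $y\in S$ is a closed point. Write $R(D)\subset K(Y)$ for the stalk of $\MO_Y(D)$. If $\ord_Sf\geq0$, let $\bar f\in K(S)$ be the residue of $f$. An element $f\in R(D)$ has $\bar f=0$ exactly when $f\in R(D-S)$. Otherwise
\[\divi(\bar f)+D|_S=(\divi(f)+D)|_S\geq0,\]
so $\bar f$ is a section of $\MO_S(\lfloor D|_S\rfloor)$. It remains to lift a non-zero germ $s$ of this sheaf. Choose $f_0\in K(Y)$ with residue $s$. After replacing $D$ by $D+\divi(f_0)$, we may assume that $s=1$ and $D|_S\geq0$.

We first lift $1$ to a section of a multiple of $D$. Write $rD=\divi(w)$ with $r>0$. Since $\divi(\bar w)\geq0$ and $S$ is normal, $\bar w=\bar v$ for some $v\in R$. Then $h=v/w$ belongs to $R(rD)$, and $\bar h=1$.

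Choose a Weil divisor $G$ not containing $S$ with $G+iD\geq0$ for all $0\leq i<r$. Take a splitting as in Theorem \ref{t-adj}(3), and put $q=p^e$. The splitting extends to an additive map $\theta\colon K(Y)\to K(Y)$ with $\theta(1)=1$ and $\theta(a^qb)=a\theta(b)$. Localising at a prime divisor $E$ of $\Spec R$ shows that, for every integer $j$,
\[\ord_Eb\geq qj-\coeff_E\bigl((q-1)S+G\bigr)\quad\Longrightarrow\quad\ord_E\theta(b)\geq j.\]
Taking $j=-\coeff_ED$ for each $E$ gives $\theta(R(qD+G))\subset R(D)$. Taking $E=S$ and $j=1$ shows that $\theta$ preserves vanishing along $S$.

Write $q=lr+i$ with $0\leq i<r$. Then $h^l\in R(lrD)\subset R(qD+G)$, so $\theta(h^l)\in R(D)$. Moreover $\theta(h^l)-1=\theta(h^l-1)$ vanishes along $S$. Thus $\theta(h^l)$ is the required lift.
\end{proof}

\subsection{Vanishing}

\begin{proposition}[cf. {\cite[Proposition 7]{BK23}}]\label{p-vanishing}
Let $g\colon Y\to Z$, $z$, $S$ and $B$ be as in Proposition \ref{p-model}. If $D$ is a $g$-nef Weil divisor on $Y$, then $R^1g_*\MO_Y(D)$ vanishes in a neighbourhood of $z$.
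\end{proposition}

\begin{proof}
For $n\geq0$ put $\MF_n=\MO_Y(D-nS)$, and choose a Weil divisor $D_n\sim D-nS$ not containing $S$. The $\Q$-divisor $P_n=D_n|_S$ is nef. By Proposition \ref{p-restriction},
\[\MF_n/\MF_{n+1}\simeq\MO_S(\lfloor P_n\rfloor)\qquad\text{and}\qquad\{P_n\}\leq\Diff_S(0)\leq B_S.\]
By Theorem \ref{t-adj}(1), the projective pair $(S,B_S)$ is klt and $-(K_S+B_S)$ is ample. Hence $(S,B_S-\{P_n\})$ is a klt pair, and
\[\lfloor P_n\rfloor-\bigl(K_S+B_S-\{P_n\}\bigr)=P_n-(K_S+B_S)\]
is ample. Theorem \ref{t-dp}(2) gives $H^1(Y,\MF_n/\MF_{n+1})=0$. By induction, $H^1(Y,\MF_0/\MF_n)=0$ for all $n$.

Let $\m$ be the ideal of $z$. The zero set of $\m\MO_Y$ is $S$, so there is $a>0$ such that $aS$ is Cartier and $\MO_Y(-aS)\subset\m\MO_Y$. Thus $\MF_{an}\subset\m^n\MF_0\subset\MF_n$ for all $n$. By the theorem on formal functions (\cite[Theorem III.11.1]{Har77}),
\[(R^1g_*\MF_0)^\wedge_z\simeq\varprojlim_nH^1(Y,\MF_0/\m^n\MF_0)\simeq\varprojlim_nH^1(Y,\MF_0/\MF_n)=0.\]
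As $R^1g_*\MF_0$ is coherent, it vanishes near $z$.
\end{proof}

\section{The base point free theorem}

\subsection{Descent}
We can now prove Theorem \ref{t-intro-descent}.

\begin{thm}\label{t-descent}
Let $(X,\Delta)$ be a klt threefold pair over a perfect field $k$ of characteristic $p>5$, and let $\pi\colon X\to Z$ be a contraction. Assume that
\begin{enumerate}
\item $-(K_X+\Delta)$ is $\pi$-nef and $\pi$-big;
\item $\dim Z\geq1$.
\end{enumerate}
If $L$ is a Cartier divisor with $L\equiv_\pi0$, then $L\sim\pi^*M$ for a Cartier divisor $M$ on $Z$.
\end{thm}

\begin{proof}
We must show that $\pi_*\MO_X(L)$ is invertible and that the map $\pi^*\pi_*\MO_X(L)\to\MO_X(L)$ is an isomorphism. This can be checked after base change to $\overline k$. Since $k$ is perfect, the base change of $\pi$ is a disjoint union of contractions satisfying the same hypotheses. So we may assume $k=\overline k$. As $\pi_*\MO_X=\MO_Z$, it suffices to show that $L$ is principal over a neighbourhood of each closed point $z\in Z$. We take $Z$ affine and shrink it around $z$ when needed.

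By Theorem \ref{t-mmp}(2), $rL$ is globally generated for some $r>0$. Choose a section that is non-zero at some point of $\pi^{-1}(z)$. This fibre is connected and $L$ has degree zero on all its curves, so the section vanishes nowhere on it. After shrinking $Z$ we therefore have
\[rL=\divi_X(u)\qquad\text{for some }u\in K(X)^\times.\]
We are free to replace $(L,u)$ by $(L+\divi_X(b),\,ub^r)$ for any $b\in K(X)^\times$.

Take $\psi\colon W\to X$, $g\colon Y\to Z$, $T$ and $S$ as in Proposition \ref{p-model}. We identify $K(X)=K(W)=K(Y)$, so that $T$ and $S$ define the same valuation. The surface $T$ is smooth and projective, and it is rational by Theorems \ref{t-adj}(1) and \ref{t-dp}(1). Hence $\operatorname{Pic}(T)$ is torsion-free, and the $r$-torsion line bundle $\MO_W(\psi^*L)|_T$ is trivial.

After one replacement of $(L,u)$ we have $T\not\subset\Supp\psi^*L$, and then $(\psi^*L)|_T=\divi_T(s)$ for some $s\in K(T)^\times$. A second replacement, using a function $b$ with residue $s^{-1}$ along $T$, gives $(\psi^*L)|_T=0$. The residue of $u$ now has no zeros or poles on $T$, so it is a constant $c\in k^\times$.

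Let $D$ be the push-forward of $\psi^*L$ to $Y$. It is a Weil divisor not containing $S$, and $rD=\divi_Y(u)$. In particular $D-S$ is $g$-nef, and
\[D|_S=\tfrac1r\divi_S(c)=0.\]
Proposition \ref{p-restriction} gives the exact sequence
\[0\to\MO_Y(D-S)\to\MO_Y(D)\to\MO_S\to0,\]
and $R^1g_*\MO_Y(D-S)$ vanishes near $z$ by Proposition \ref{p-vanishing}. After shrinking $Z$, we obtain $f\in H^0(Y,\MO_Y(D))$ with residue $1$ along $S$.

Since $\divi_Y(uf^r)=r(D+\divi_Y(f))\geq0$, the function $uf^r$ lies in $H^0(Y,\MO_Y)=H^0(Z,\MO_Z)$. Its value at $z$ is its residue along $S$, namely $c\neq0$. Shrinking $Z$ once more, we may assume that $uf^r$ is a unit. Back on $X$, this gives
\[r(L+\divi_X(f))=\divi_X(uf^r)=0.\]
This is an equality of divisors, so $L=-\divi_X(f)$.
\end{proof}

\subsection{Freeness}
We finish with the relative form of the base point free theorem. Theorem \ref{t-intro-bpf} is the case $Z=\Spec H^0(X,\MO_X)$.

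\begin{thm}\label{t-bpf}
Let $(X,\Delta)$ be a klt threefold pair over a perfect field of characteristic $p>5$, let $\pi\colon X\to Z$ be a contraction, and let $L$ be a $\pi$-nef Cartier divisor. Assume that
\begin{enumerate}
\item either $\dim Z\geq1$, or $\dim Z=0$ and $\nu(L)\geq1$;
\item $nL-(K_X+\Delta)$ is $\pi$-nef and $\pi$-big for some $n>0$.
\end{enumerate}
Then $mL$ is $\pi$-free for every sufficiently large integer $m$.
\end{thm}

\begin{proof}
By Theorem \ref{t-mmp}(2), $L$ is $\pi$-semi-ample. Let $\varphi\colon X\to V$ be the associated contraction over $Z$, so that $L\sim_\Q\varphi^*A$ with $A$ ample over $Z$. By (1) we have $\dim V\geq1$. Since $L\equiv_\varphi0$, condition (2) shows that $-(K_X+\Delta)$ is $\varphi$-nef and $\varphi$-big. Theorem \ref{t-descent} gives a Cartier divisor $M$ on $V$ with $L\sim\varphi^*M$. Then $M\sim_\Q A$ is ample over $Z$. Hence $mM$ is free over $Z$ for all large $m$, and so is its pull-back $mL$.
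\end{proof}

\end{document}
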